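# A short proof that a domain without strongly divisorial primes need not be completely integrally closed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barucci, Gabelli and Roitman proved that a domain with no strongly divisorial prime ideal need not be completely integrally closed. We give a proof of a few lines: the polynomials in $\mathbb Q[x_1,x_2,\dots]$ that are integer-valued on $\{0,1\}^{\mathbb N}$ form such a domain. This construction and one family of Puiseux series rings recover all the refinements of their theorem. We also give a one-dimensional integrally closed example, which settles a case they left open.

## 1. Introduction

Let $R$ be a domain with quotient field $K=\operatorname{Qf}(R)$ and integral closure $R'$. Write $(J:I)=\{y\in K: yI\subseteq J\}$. A nonzero ideal $I$ is *divisorial* if $I=(R:(R:I))$. It is *strongly divisorial* if, in addition, $(R:I)=(I:I)$. The *complete integral closure* of $R$ is
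$$R^*=\{y\in K:\text{ there is a nonzero } d\in R \text{ with } dy^k\in R \text{ for all } k\ge 0\},$$
and $R$ is *completely integrally closed* (c.i.c.) if $R=R^*$. The domain $R$ is *seminormal* if it contains every $y\in K$ with $y^2,y^3\in R$. It is *Archimedean* if $\bigcap_k r^kR=0$ for every nonunit $r$.

### Known results

A domain is c.i.c. if and only if it has no proper strongly divisorial ideal [B]. Problem 11 in [CG, p. 461] asks whether it suffices to exclude strongly divisorial *prime* ideals. The main result of Barucci, Gabelli and Roitman is that it does not, even under strong additional requirements.

**Theorem 1** ([BGR, §§2.1–2.3]). *There is a domain $R\neq R^*$ with no strongly divisorial prime ideal. It can be chosen to satisfy any one of the following.*

**(a)** *$R$ and $R^*=R'$ are one-dimensional and quasilocal, the maximal ideal of $R$ is not divisorial, and $(R:R^*)=0$.*

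**(b)** *$R$ and $R^*$ are one-dimensional and quasilocal, $R^*$ dominates $R$, the maximal ideal of $R$ is not divisorial, and $(R:R^*)\ne0$.*

**(c)** *$R$ is infinite-dimensional and $(R:R^*)\neq0$. Here $R$ may be integrally closed, seminormal but not integrally closed, or not seminormal. In each case it may be Archimedean or not.*

*Moreover, every domain $A\ne A^*$ with $(A:A^*)\ne0$ is contained in an example $R$ of type (c) such that $R\cap\operatorname{Qf}(A)=A$, $(A:A^*)\subseteq(R:R^*)$, and $R$ is integrally closed, seminormal or Archimedean exactly when $A$ is.*

The only earlier proof I know is the original one. It uses three constructions.

- Part (a) uses the arithmetic of the monoid generated by the numbers $n+1+2^{-n}$, Frobenius powers, and a normalization theorem for semigroup rings.
- Part (b) uses a weighted valuation in infinitely many variables and an iteration on initial forms.
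- Part (c) uses a tower of extended Rees algebras indexed by a binary tree, automorphisms of that tower, a theorem of Anderson and Anderson [AA], and separate transfer lemmas.

Section 1 of [BGR] also gives sufficient conditions for a positive answer. Those are separate results, which we neither use nor reprove.

### What is new

We prove all of Theorem 1 with rings in which membership is tested one value, or one exponent, at a time. Their complete integral closures are a polynomial ring and the Puiseux series ring, so no normalization has to be computed.

Section 2 alone answers Problem 11. Section 3 reads off (c) and the embedding statement from the same ring. Section 4 proves (a) and (b) by a single argument, over any field; the original example for (a) has positive characteristic.

Section 5 is not needed for Theorem 1. It settles the one-dimensional seminormal case, which is left open in the introduction of [BGR] and for which I know of no earlier answer.

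**Theorem 2.** *There is a one-dimensional integrally closed domain $R\ne R^*$ with $(R:R^*)\neq0$ and no strongly divisorial prime ideal.*

Three ideas are retained from [BGR]: factoring an element of the conductor, testing against an unused variable, and restricting rational exponents. Rings of polynomials that are integer-valued on a subset are classical; see [CC].

### Standard facts

We use the basic properties of integral extensions, the inclusion $R'\subseteq R^*$, and the fact that unique factorization domains, rank-one valuation domains, and polynomial rings over c.i.c. domains are c.i.c. (see [Bo, Chapters V–VII]). The last statement holds for any number of variables, since an element $y$ and its multiplier $d$ involve only finitely many.

The following is immediate from the definition of $R^*$.

> $(*)$ If $R\subseteq T$ and $T$ is a c.i.c. domain, then $R^*\subseteq T$. If also $dT\subseteq R$ for some $d\neq0$, then $R^*=T$.

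## 2. The counterexample

We first unwind the definition, in the standard way.

**Lemma 3.** *If $P$ is a proper strongly divisorial ideal of $R$, then $(R:R^*)\subseteq P$, and $fP\subseteq R$ for some $f\in R^*\setminus R$.*

*Proof.* Put $U=(R:P)=(P:P)$. Each $y\in U$ satisfies $y^kP\subseteq P$ for all $k$, so $U\subseteq R^*$. Hence $P=(R:U)\supseteq(R:R^*)$. Since $1\notin P=(R:U)$, some $f\in U$ lies outside $R$. ∎

Let $A\subsetneq B$ be domains with $B$ c.i.c., for example $\mathbb Z\subsetneq\mathbb Q$. Put
$$C=\{0,1\}^{\mathbb N},\qquad T=B[x_1,x_2,\dots],\qquad R=\{f\in T: f(C)\subseteq A\}.$$
Note that $R\cap B=A$ and that every $x_n$ lies in $R$.

**Proposition 4.** *We have $R^*=T\ne R$ and $(R:R^*)\neq0$, and $R$ has no strongly divisorial prime ideal.*

*Proof.* Each polynomial $x_n(1-x_n)$ vanishes on $C$, so it lies in $(R:T)$. By $(*)$, $R^*=T$. Also $T\ne R$, because $B\neq A$.

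Suppose $P$ is a strongly divisorial prime. By Lemma 3, $P$ contains every $x_n(1-x_n)$, and $fP\subseteq R$ for some $f\in T\setminus R$. Choose a variable $x_n$ that does not occur in $f$. Since $P$ is prime, it contains some $g\in\{x_n,\,1-x_n\}$.

Then $gf\in R$, so $f$ takes values in $A$ on the half of $C$ where $g=1$. As $f$ does not depend on $x_n$, it takes values in $A$ on all of $C$. Thus $f\in R$, a contradiction. ∎

This proves the first assertion of Theorem 1.

## 3. Part (c) and the embedding statement

Keep the ring $R$ of Section 2. It is infinite-dimensional, because the primes $R\cap(x_1,\dots,x_n)T$ increase strictly with $n$.

**Proposition 5.**

1. *$R$ is integrally closed if and only if $A$ is integrally closed in $B$.*
2. *$R$ is seminormal if and only if $A$ contains every $b\in B$ with $b^2,b^3\in A$.*
3. *$R$ is Archimedean if and only if no nonunit of $A$ is a unit of $B$.*

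*Proof.* In (1) and (2), necessity follows from $B\subseteq\operatorname{Qf}(R)$ and $R\cap B=A$. For sufficiency, let $f\in\operatorname{Qf}(R)$ be integral over $R$ (respectively, satisfy $f^2,f^3\in R$). Then $f\in R'\subseteq T$. For each $c\in C$, the value $f(c)\in B$ is integral over $A$ (respectively, has its square and cube in $A$). So $f(c)\in A$, and $f\in R$.

For (3), the condition $\bigcap_k r^kR\ne0$ on a nonzero $r$ says exactly that $1/r\in R^*$. So a domain is Archimedean if and only if none of its nonunits is a unit of its complete integral closure. Now use that $R^*=T$ has the same units as $B$, and that $R\cap B=A$. ∎

For the six cases of (c), take $B=\mathbb Q[z]$ and
$$A=\Lambda,\qquad A=\Lambda[z^2],\qquad\text{or}\qquad A=\Lambda[z^2,z^3],\qquad\text{where }\Lambda\in\{\mathbb Q,\mathbb Z\}.$$
These make $R$, respectively, integrally closed, seminormal but not integrally closed, and not seminormal. (In the middle case, a nonzero $b$ with $b^2,b^3\in A$ lies in $\operatorname{Qf}(A)$, and hence in the integrally closed ring $A$.) In each case $R$ is Archimedean for $\Lambda=\mathbb Q$ and not for $\Lambda=\mathbb Z$.

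For the embedding statement, let $A\neq A^*$ and $0\ne a\in(A:A^*)$, and take $B=A^*$. This ring is c.i.c., since $dy^k\in A^*$ implies $ady^k\in A$. The three conditions of Proposition 5 now say that $A$ is integrally closed, seminormal and Archimedean, respectively. Finally, $R\cap\operatorname{Qf}(A)=R\cap B=A$, and $(A:A^*)T\subseteq A[x_1,x_2,\dots]\subseteq R$.

## 4. Parts (a) and (b)

Let $F$ be any field, and let
$$V=\bigcup_{n\ge1}F[[X^{1/n}]]\ \subseteq\ K=\bigcup_{n\geq1}F((X^{1/n}))$$
be the ring and the field of Puiseux series. Then $V$ is a rank-one valuation domain of $K$, and it is integral over $F[[X]]$.

Choose additive groups $\mathbb Z[\tfrac12]=G_0\subseteq G_1\subseteq\cdots$ with union $\mathbb Q$, and put
$$S=\{q\in\mathbb Q_{\ge0}: q\in G_{\lfloor q\rfloor}\},\qquad R=\{f\in V:\text{ every exponent occurring in $f$ lies in } S\}.$$
Since the groups increase, $S$ is closed under addition. Thus $R$ is a ring containing $F[[X]]$. It differs from $V$, because $X^{1/3}\notin R$.

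**Closure and dimension.** If $1/n\in G_m$, then $X^mF[[X^{1/n}]]\subseteq R$. Hence $\operatorname{Qf}(R)=K$. Since $V$ is c.i.c. and integral over $R$, we get $R'=R^*=V$. By integrality, $R$ is one-dimensional, quasilocal, and dominated by $V$. Let $M$ be its maximal ideal.

**$M$ is not divisorial.** Any $f\in K\setminus R$ has an exponent $q\notin S$. Choose $\varepsilon=2^{-j}$ so small that $\lfloor q+\varepsilon\rfloor=\lfloor q\rfloor$. Then $q+\varepsilon\notin S$: this is clear for $q<0$, and for $q\geq0$ it holds because $\varepsilon\in G_{\lfloor q\rfloor}$. So $X^\varepsilon f\notin R$, although $X^\varepsilon\in M$.

Therefore $(R:M)=R$. So $M$, the only nonzero prime of $R$, is not divisorial.

**The conductor.** For (b), take $G_m=\mathbb Q$ for all $m\ge1$. Then $XV\subseteq R$.

For (a), take $G_m=\frac1{m!}\mathbb Z[\tfrac12]$. As $\mathbb Z\subseteq G_m\ne\mathbb Q$, every interval $[m,m+1)$ contains a rational number outside $S$. Given $f\neq0$ with an exponent $q$, choose a rational $r>q$ outside $S$. Then $X^{r-q}\in V$ and $X^{r-q}f\notin R$. Hence $(R:V)=0$. (The same argument computes conductors of submonoids of $\mathbb Q_{\ge 0}$ in [GGT, Proposition 3.2].)

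This completes the proof of Theorem 1. ∎

## 5. A one-dimensional integrally closed example

To prove Theorem 2, we replace the cube by the roots of unity, and the unused variable by a further square root. Let $L=\mathbb C(u)$ be a rational function field, and put
$$T=\bigcup_{n\ge1}L[X^{1/n}],\qquad D=\bigcup_{n\ge1}\mathbb C[X^{1/n}],\qquad t=X-1,\qquad R=D+tT.$$

For a polynomial $h$ over $L$ we have the membership test
$$h(X^{1/n})\in R\iff h(\zeta)\in\mathbb C\ \text{ whenever }\zeta^n=1. \tag{1}$$
Indeed, for $k\in\mathbb Z$, the $L$-algebra map $T\to L$ given by $X^q\mapsto e^{2\pi ikq}$ kills $t$ and sends $R$ into $\mathbb C$. This proves "$\Rightarrow$". Conversely, if all these values lie in $\mathbb C$, Lagrange interpolation shows that $h(Z)$ is congruent modulo $Z^n-1$ to a polynomial over $\mathbb C$.

**Closures.** Suppose $d\ne0$ and $dy^k\in T$ for all $k\geq 0$. Choose $n$ with $d,y\in L(X^{1/n})$. Since $T$ is integral over the principal ideal domain $L[X^{1/n}]$, all the $dy^k$ lie in $L[X^{1/n}]$, and hence so does $y$. Thus $T$ is c.i.c.

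As $tT\subseteq R$, $(*)$ gives $R^*=T$, and $(R:R^*)\ne0$. By (1), $u\notin R$, so $R\neq R^*$. If $h(X^{1/n})\in T$ is integral over $R$, the maps above show that its values in (1) are integral over $\mathbb C$, and so lie in $\mathbb C$. Hence $R$ is integrally closed.

**No strongly divisorial prime.** Suppose $P$ is one. By Lemma 3, $t\in P$, and $fP\subseteq R$ for some $f=h(X^{1/n})\in T\setminus R$. By (1), $h(\zeta)\notin\mathbb C$ for some $n$th root of unity $\zeta$.

Put $Z=X^{1/(2n)}$. Then $P$ contains a linear factor $Z-\omega$ of $t=Z^{2n}-1$, so $(Z-\omega)h(Z^2)\in R$. Choose a square root $\eta$ of $\zeta$ with $\eta\ne\omega$. Since $\eta^{2n}=1$, (1) gives $(\eta-\omega)h(\zeta)\in\mathbb C$, a contradiction.

**Dimension.** The ring $R$ is not a field, since $R\neq R^*$. Let $Q$ be a nonzero prime of $R$. We show that $Q$ is maximal.

If $t\in Q$, then $tT\subseteq Q$, because $(tg)^2=t\cdot tg^2\in Q$ for all $g\in T$. So $R/Q$ is a quotient of $D/tD$. It is therefore a domain integral over $\mathbb C$, hence a field.

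If $t\notin Q$, the equality $R[1/t]=T[1/t]$ gives $Q=R\cap Q'$ for a nonzero prime $Q'$ of $T$ with $t\notin Q'$. Since $T$ is integral over $L[X]$, the prime $Q'$ is maximal, and so $Q'+tT=T$. Thus $R$ maps onto the field $T/Q'$ with kernel $Q$.

This proves Theorem 2. ∎

## References

[AA] D. D. Anderson and D. F. Anderson, *The ring $R[X,r/X]$*, in: Zero-Dimensional Commutative Rings, Lecture Notes in Pure and Appl. Math. 171, Dekker, 1995, 95–113.

[B] V. Barucci, *Strongly divisorial ideals and complete integral closure of an integral domain*, J. Algebra 99 (1986), 132–142.

[BGR] V. Barucci, S. Gabelli and M. Roitman, *Complete integral closure and strongly divisorial prime ideals*, Comm. Algebra 31 (2003), 5447–5465; arXiv:math/0302223.

[Bo] N. Bourbaki, *Commutative Algebra, Chapters 1–7*, Springer, 1989.

[CC] P.-J. Cahen and J.-L. Chabert, *Integer-Valued Polynomials*, Math. Surveys and Monographs 48, Amer. Math. Soc., 1997.

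[CG] S. T. Chapman and S. Glaz (eds.), *Non-Noetherian Commutative Ring Theory*, Kluwer, 2000.

[GGT] A. Geroldinger, F. Gotti and S. Tringali, *On strongly primary monoids, with a focus on Puiseux monoids*, arXiv:1910.10270.
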